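\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\sm{\setminus}
\def\es{\emptyset}
\def\eps{\varepsilon}

\begin{document}
\title{On graphs with no induced $2K_2$:\\ a subquadratic bound for the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$2K_2$-free} if no four of its vertices induce exactly two disjoint edges. In 1980 Wagon proved that every such graph $G$ satisfies $\chi(G)\le\binom{\omega(G)+1}{2}$, and Gy\'arf\'as later asked for the order of magnitude of the best possible bound. We prove that
\[
\chi(G)=O\big(\omega(G)^2/\log\omega(G)\big).
\]
This is the first improvement on the order of Wagon's bound. Saving more than one further logarithm would improve the best known upper bound on the Ramsey number $R(C_4,K_t)$. We also show that $2K_2$-free graphs satisfy $\chi=O(\chi_f^{3/2}\log(2\chi_f))$, where $\chi_f$ is the fractional chromatic number, and that the exponent $3/2$ cannot be lowered below $5/4$.
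\end{abstract}

\section{Introduction}
We consider only finite graphs without loops or parallel edges. As usual, $P_\ell$, $C_\ell$ and $K_\ell$ are the path, the cycle and the complete graph with $\ell$ vertices, and $pG$ consists of $p$ disjoint copies of $G$. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. We write $\chi$, $\chi_f$, $\omega$ and $\alpha$ for the chromatic number, the fractional chromatic number, the clique number and the stability number. A function $f$ is a \emph{$\chi$-binding function} for a class of graphs if $\chi(G)\le f(\omega(G))$ throughout the class.

Gy\'arf\'as \cite{Gyarfas} asked for the order of the smallest $\chi$-binding function of the $P_5$-free graphs, and of the $2K_2$-free graphs, which form a subclass. Nguyen \cite{Nguyen} recently gave a polynomial bound for $P_5$-free graphs. Linear bounds are known for many subclasses; for instance, Huang and Karthick \cite{HK} proved that $\chi\le\lceil 3\omega/2\rceil$ if the paraglider is excluded as well. There are two classical obstructions to a linear bound, namely the $3K_1$-free graphs and the $2K_2$-free graphs. For the former, the smallest $\chi$-binding function has order $\omega^2/\log\omega$, by the results of Ajtai, Koml\'os and Szemer\'edi \cite{AKSz} and Kim \cite{Kim}.

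Much less is known about the latter. Let $f(k)$ be the largest chromatic number of a $2K_2$-free graph with clique number at most $k$. Wagon \cite{Wagon} proved that $f(k)\le\binom{k+1}{2}$. To our knowledge, all later improvements, such as those of Gaspers and Huang \cite{GH} and Gei{\ss}er \cite{Geisser}, affect only the lower-order terms. Complements of graphs with no four-cycle show that $f(k)\ge (R(C_4,K_{k+1})-1)/3$, and so $f(k)=\Omega(k^{3/2}/\log k)$ by \cite{BK}. Alon, Jartoux, Keller, Smorodinsky and Yuditsky \cite{AJKSY} suggested that $\eps$-nets of pairs might be used to improve Wagon's bound. For the larger class of $(P_2\cup P_3)$-free graphs, Chen \cite{Chen} recently improved the cubic bound to $O(\omega^3\log\log\omega/\log\omega)$.

Our main result, Theorem~\ref{thm:main}, is that
\[
f(k)=O(k^2/\log k).
\]
Thus Wagon's bound does not have the right order, and the $2K_2$-free graphs need at most a constant times as many colors as the worst $3K_1$-free graphs with the same clique number. We do not determine the order of $f$. However, any bound $f(k)=o(k^2/\log^2k)$ would improve the estimate $R(C_4,K_k)=O(k^2/\log^2k)$ \cite{CLRZ}, and a power saving would settle an open conjecture of Erd\H{o}s on this Ramsey number. We also improve Wagon's bound for $pK_2$-free graphs, for every $p\ge2$.

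The saving comes from the known bound on stable sets in locally sparse graphs \cite{AKSz,AKS}, applied in the complement. The difficulty is to find a suitable locally sparse subgraph. Linear programming duality does not provide one, because in this class $\chi$ can be as large as a constant times $\chi_f^{5/4}$. We therefore replace each vertex of the complement by a random clique that contains it and is cut out by a small sample of its neighbors. Fractional covers of these cliques can be rounded efficiently. We show that the vertices which lose most of their neighbors in this replacement are covered by few cliques. A fixed point argument then yields the subgraph.

\section{Notations and Preliminaries}
We work in the complement. Until the end of Section~3, \emph{$H$ is a $C_4$-free graph}, and all vertices and cliques are those of $H$. The empty set is a clique. For $X\subseteq V(H)$, let $\theta(X)$ be the least number of cliques covering $X$, and let $\theta(H)=\theta(V(H))$. Logarithms are natural, and all implied constants are absolute unless we say otherwise. Besides the minimax theorem and Kakutani's fixed point theorem, we use two known results.

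\begin{theorem}[\cite{Wagon}]\label{thm:wagon}
A $C_4$-free graph with stability number $\alpha$ can be covered by $\binom{\alpha+1}{2}$ cliques.
\end{theorem}

\begin{theorem}[\cite{AKS}]\label{thm:aks}
Let $2\le a\le d$. If a graph has maximum degree at most $d$, and every neighborhood spans at most $d^2/a$ edges, then its chromatic number is $O(d/\log a)$.
\end{theorem}

Two cliques $A,B$ are \emph{joined}, written $A\sim B$, if $A\cup B$ is a clique. We identify a vertex $x$ with $\{x\}$, so $x\sim y$ means that $x,y$ are equal or adjacent. Let $N[A]=\{x: x\sim A\}$. For an ordered pair $e=(A,B)$ of cliques, let $N[e]=N[A]\cap N[B]$.

\begin{lemma}\label{lem:join}
(a) If $A\not\sim B$, then $N[A]\cap N[B]$ is a clique. (b) If each of $A,A'$ is joined to each of $B,B'$, then $A\sim A'$ or $B\sim B'$.
\end{lemma}
\begin{proof}
For (a), take $a\in A$ and $b\in B$ with $a\not\sim b$. Neither lies in $N[A]\cap N[B]$, and two non-adjacent vertices of this set would induce a $C_4$ with them. Item (b) follows from (a), since $B\cup B'\subseteq N[A]\cap N[A']$.
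\end{proof}

A \emph{distribution} is a probability measure, and inequalities between measures are pointwise. A measure $\nu$ on cliques, or on vertices, is \emph{$\sigma$-light} if $\nu\{A:A\subseteq C\}\le\sigma$ for every clique $C$. The next lemma is a weighted form of a theorem of Gy\'arf\'as, Hubenko and Solymosi \cite{GHS}, and its proof follows theirs.

\begin{lemma}\label{lem:light}
Let $\nu$ be a $\sigma$-light measure on cliques, of total mass $m$.
\begin{enumerate}[(a)]\itemsep=0pt
\item The support of $\nu$ can be ordered so that, for each member $A$, the members that are joined to $A$ and not later than $A$ have mass at most $2\sqrt{\sigma m}$.
\item $\nu^2\{(A,B):A\sim B\}\le4\sigma^{1/2}m^{3/2}$.
\item If $m=1$ and $\sigma\le1/4$, then $s$ independent samples from $\nu$ are pairwise joined with probability at most $s!\,(4\sigma)^{s-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
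For (a), it suffices to find one member that is joined to mass at most $2\sqrt{\sigma m}$; we put it last and repeat. We may assume that $m>\sigma$. Let $t=\lceil\sqrt{m/\sigma}\rceil$, so that $\binom t2\sigma<m$. The relation $\sim$ defines a $C_4$-free graph on the support, whose cliques have mass at most $\sigma$. By Theorem~\ref{thm:wagon}, there are $t$ pairwise non-joined members. By Lemma~\ref{lem:join}(a), the members joined to any given two of them have mass at most $\sigma$. So the masses joined to these $t$ members sum to at most $m+\binom t2\sigma<2m$, and one of them is at most $2\sqrt{\sigma m}$.

In a pairwise joined $s$-tuple, choose a latest entry. The other entries lie in a family of mass at most $2\sqrt{\sigma m}$ determined by it. By induction, such tuples have mass at most $s!\,m_0m_1\cdots m_{s-1}$, where $m_0=m$ and $m_{i+1}=\sqrt{4\sigma m_i}$. This gives (b). It also gives (c), since there $m_i=(4\sigma)^{1-2^{-i}}$.
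\end{proof}

An \emph{assignment} on $Y\subseteq V(H)$ is a family $\gamma=(\gamma_x)_{x\in Y}$, where $\gamma_x$ is a distribution on the cliques containing $x$. It has \emph{cost at most $L$} if there is a single distribution $P$ with $\gamma_x\le \exp(L)P$ for all $x\in Y$. It is \emph{$(\sigma,t)$-thin} if, for every distribution $p$ on cliques,
\[
\theta\big(\{x\in Y:\ (\gamma_x\times p)\{(\Gamma,C):\Gamma\subseteq C\}\ge\sigma\}\big)\le t .
\]
In the \emph{trivial} assignment, $\gamma_x$ is concentrated on $\{x\}$. The proof of the following lemma is the usual sampling argument for $\eps$-nets.

\begin{lemma}\label{lem:thin}
Let $0<\sigma\le1$. An assignment of cost at most $L$ is $(\sigma,t)$-thin for $t=1+\frac2\sigma\big(L+\log\frac2\sigma\big)$.
\end{lemma}
\begin{proof}
Fix $p$, and call $\Gamma$ \emph{popular} if $p\{C:\Gamma\subseteq C\}\ge\sigma/2$. If $x$ belongs to the displayed set, then the popular cliques have $\gamma_x$-mass at least $\sigma/2$. So the popular cliques containing $x$ have $P$-mass at least $\exp(-L)\sigma/2$. Sample $\lfloor t\rfloor$ cliques from $p$. The expected $P$-mass of the popular cliques that lie in none of them is at most $\exp(-\lfloor t\rfloor\sigma/2)<\exp(-L)\sigma/2$. Hence some outcome covers every such $x$.
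\end{proof}

\begin{lemma}\label{lem:lp}
For $i=1,\dots,r$, let $\gamma^i$ be a $(\sigma_i,t_i)$-thin assignment on $Y$. If $\theta(Y)>t_1+\dots+t_r$, then there is a distribution $\mu$ on $Y$ such that $\sum_x\mu(x)\gamma^i_x$ is $\sigma_i$-light for every $i$.
\end{lemma}
\begin{proof}
Consider the game in which one player picks $x\in Y$, the other picks an index $i$ and a clique $C$, and the first pays $\gamma_x^i\{\Gamma:\Gamma\subseteq C\}/\sigma_i$. Given a mixed strategy of the second player, let $p_i$ be the law of $C$ given $i$. Some $x\in Y$ avoids the $r$ sets that the $p_i$ determine in the definition of thinness, and this $x$ pays less than $1$ on average. The minimax theorem now gives $\mu$.
\end{proof}

\section{Structure of $C_4$-free graphs}
The aim of this section is to show that a $C_4$-free graph either has a small clique cover, or carries a distribution that is both light and sparse.

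\begin{theorem}\label{thm:structure}
There is an absolute constant $C_0\ge1$ such that the following holds for every $M\ge1$ and all $k\ge k_0(M)$. Let $\eps=\frac{\log k}{Mk}$, and let $H$ be a $C_4$-free graph with $\alpha(H)\le k$. Then at least one of the following is true:
\begin{itemize}\itemsep=0pt
\item $\theta(H)\le C_0\,\eps^{-2}\log k$.
\item There is a $k^{-1.32}$-light distribution $\mu$ on $V(H)$ with $\mu^2\{(x,y):x\sim y\}\le C_0\,\eps$.
\end{itemize}
\end{theorem}

The proof is given at the end of the section. We begin with a bound on the gap between fractional and integral covers. It is a weak $\eps$-net theorem for cliques; see \cite{LSSX} for this point of view.

\begin{theorem}\label{thm:frac}
Let $0<\sigma\le1$, let $p$ be a distribution on cliques, and let $Y=\{x:p\{C:x\in C\}\ge\sigma\}$. Then $\theta(Y)=O\big(\sigma^{-3/2}\log\frac2\sigma\big)$.
\end{theorem}
\begin{proof}
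Let $g(\sigma)$ be the maximum of $\theta(Y)$ over all $p$, so that $g(\sigma)=0$ for $\sigma>1$. It suffices to show that $g(\sigma)\le g(2\sigma)+O(\sigma^{-3/2}\log\frac2\sigma)$.

For $x\in Y$, let $p_x\le p/\sigma$ be $p$ conditioned on containing $x$. Put $j=\lceil800\sigma^{-1/2}\rceil$, and let $\gamma_x$ be the law of the intersection of $j$ independent samples from $p_x$. This assignment has cost at most $j\log\frac1\sigma$. So it is $(2^{-13}\sigma,t)$-thin for some $t=O(\sigma^{-3/2}\log\frac2\sigma)$. The trivial assignment is $(2\sigma,g(2\sigma))$-thin. Suppose that $\theta(Y)>g(2\sigma)+t$. By Lemma~\ref{lem:lp}, there is a $2\sigma$-light distribution $\mu$ on $Y$ such that $\nu=\sum_x\mu(x)\gamma_x$ is $2^{-13}\sigma$-light.

Draw $x$ from $\mu$ and then $D$ from $p_x$, and let $q$ be the law of $D$. Let $x'$ be a conditionally independent copy of $x$ given $D$. Finally, draw $\Gamma$ from $\gamma_x$ and $\Gamma'$ from $\gamma_{x'}$, using fresh samples. Call $D$ \emph{good} if $q(D)\ge p(D)/4$; this has probability at least $3/4$. Let $s(x,x')=\sum_C\min(p_x(C),p_{x'}(C))$, which is $0$ unless $x\sim x'$. The probability of drawing a given pair $(x,x')$ together with a good $D$ is
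\[
\mu(x)\mu(x')\sum_{D\text{ good}}\frac{p_x(D)p_{x'}(D)}{q(D)}\le\frac4\sigma\,\mu(x)\mu(x')\,s(x,x').
\]
By Lemma~\ref{lem:light}(b), the pairs with $s(x,x')\le\sqrt\sigma/100$ contribute at most $\frac4\sigma\cdot4\sqrt{2\sigma}\cdot\frac{\sqrt\sigma}{100}<\frac14$. So, with probability at least $1/2$, $D$ is good and $s(x,x')>\sqrt\sigma/100$.

Fix such $x,x'$, and put $s=s(x,x')$ and $r=\min(p_x,p_{x'})/s$. A sample from $p_x$ or $p_{x'}$ can be generated by drawing from $r$ with probability $s$, and from another distribution otherwise. As $js\ge8$, Chebyshev's inequality shows that, with probability at least $1/2$, each of $\Gamma,\Gamma'$ uses at least two draws from $r$. In that case $\Gamma\subseteq D_1\cap D_2$ and $\Gamma'\subseteq D_3\cap D_4$, where $D_1,\dots,D_4$ are independent with law $r$. By Lemma~\ref{lem:join}(b), we always have
\[
D_1\cap D_2\sim D_3\cap D_4\quad\text{or}\quad D_1\cap D_3\sim D_2\cap D_4 .
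\]
These events are equally likely, so the first has probability at least $1/2$.

Hence, with probability at least $1/8$, $D$ is good and $\Gamma\sim\Gamma'$. Fix a good $D$ with $\Pr(\Gamma\sim\Gamma'\mid D)\ge1/8$. Given $D$, the cliques $\Gamma,\Gamma'$ are independent and have the same law, which is at most $4\nu/\sigma$ and hence $2^{-11}$-light. Since $4\cdot2^{-11/2}<1/8$, this contradicts Lemma~\ref{lem:light}(b).
\end{proof}

From now on $k$ is large, $\sigma_0=k^{-1.32}$ and $n=\lceil k^{1.31}\rceil$. By Theorem~\ref{thm:frac},
\begin{equation}\label{eq:trivial}
\text{the trivial assignment is $(\sigma_0,k^{1.99})$-thin.}
\end{equation}
A \emph{batch} is a sequence of $n$ vertices, no $300$ terms of which are pairwise joined.

\begin{lemma}\label{lem:batch}
With probability $1-o(1)$, $n$ independent samples from a $\sigma_0$-light distribution on vertices form a batch. Every set $Y$ with $\theta(Y)>k^{1.99}$ contains a batch.
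\end{lemma}
\begin{proof}
By Lemma~\ref{lem:light}(c), the probability of failure is at most $n^{300}(4\sigma_0)^{298}=O(k^{-0.36})$. The second statement follows from the first, (\ref{eq:trivial}) and Lemma~\ref{lem:lp}.
\end{proof}

In the next three lemmas, $\pi$ is a $\lambda$-light distribution on cliques, where $\lambda\le k^{-0.3}$. A \emph{pair} is an ordered pair of members of the support of $\pi$, and the mass of a set of pairs is its $\pi^2$-mass. We fix the constants
\[
\delta=10^{-7},\qquad \eta=\delta^4/8,\qquad c=\delta^8/256 .
\]
Draw $A',A'',A_1,\dots,A_j$ independently from $\pi$, and condition on $A'\not\sim A''$, an event of probability $1-o(1)$ by Lemma~\ref{lem:light}(b). Let $\pi^{[j]}$ be the law of the clique
\[
\Gamma=N[A']\cap N[A'']\cap N[A_1]\cap\dots\cap N[A_j].
\]
We call $\pi$ \emph{$j$-rigid} if $\Gamma$ is joined to a further independent sample from $\pi$ with probability at least $\eta$, and \emph{$j$-flexible} otherwise.

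A \emph{$b$-frame} for $\pi$ consists of a set $\Pi$ of non-joined pairs, of mass at least $c$, and a clique $C$, such that
\[
\pi^2\{e\in\Pi:v\in N[e]\}\le b\qquad\text{for every vertex }v\notin C .
\]
We shall show that flexible distributions have frames with $b$ small.

Suppose that $\pi$ is $j$-flexible, where $j\ge3$. We can then fix $A'\not\sim A''$ so that the clique $Q=N[A']\cap N[A'']$ and the \emph{traces} $T(A)=Q\cap N[A]$ satisfy
\begin{equation}\label{eq:flex}
\Pr\big(T(A_1)\cap\dots\cap T(A_i)\subseteq T(A_0)\big)<\eta\qquad(1\le i\le j)
\end{equation}
for independent samples $A_0,\dots,A_i$ from $\pi$.

The traces of any two joined cliques $A,B$ are comparable under inclusion. Indeed, if $w\in T(A)\sm T(B)$ and $w'\in T(B)\sm T(A)$, then $w,B$ and $w',A$ contradict Lemma~\ref{lem:join}(b). For a pair $e=(A,B)$, let $T(e)=T(A)\cap T(B)$, and call $e$ \emph{crossing} if $T(A)$ and $T(B)$ are incomparable. If $e$ is crossing, then $A\not\sim B$, so $N[e]$ is a clique, and it contains $T(e)$. For $v\in N[e]$, the trace $T(v)$ therefore contains $T(e)$ and is comparable with both $T(A)$ and $T(B)$. So either
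\[
T(v)\supseteq T(A)\cup T(B)\qquad\text{or}\qquad T(v)=T(e).
\]
We say that $v$ is \emph{upper} or \emph{lower} for $e$, respectively. Let $U(e)$ be the clique of upper vertices.

\begin{lemma}\label{lem:upper}
In this setting, let $E$ be a set of crossing pairs of mass at least $\delta$. Then there are a set $\Pi\subseteq E$ of mass at least $c$ and a clique $C$ such that $U(e)\subseteq C$ for all $e\in\Pi$.
\end{lemma}
\begin{proof}
Draw $A_1,\dots,A_4$ from $\pi$, and write $e_{il}=(A_i,A_l)$. By two applications of the Cauchy--Schwarz inequality, $e_{12},e_{14},e_{32},e_{34}$ all lie in $E$ with probability at least $\delta^4$. By (\ref{eq:flex}), with probability at least $\delta^4-4\eta=\delta^4/2$ we have in addition, for each $i$, a vertex $w_i$ that lies in the other three traces but not in $T(A_i)$.

In that case $U(e_{12})$ and $U(e_{14})$ lie in the clique $N[w_1]\cap N[A_1]$, so they are joined. In the same way, each of $U(e_{12}),U(e_{34})$ is joined to each of $U(e_{14}),U(e_{32})$. By Lemma~\ref{lem:join}(b), $U(e_{12})\sim U(e_{34})$ or $U(e_{14})\sim U(e_{32})$. Thus two independent pairs $e,e'$ both lie in $E$ and satisfy $U(e)\sim U(e')$ with probability at least $\delta^4/4=4\sqrt c$. Now apply Lemma~\ref{lem:light}(b) to the image of $\pi^2|_E$ under $U$.
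\end{proof}

\begin{lemma}\label{lem:many}
If $j\ge8$ and $\pi$ is $j$-flexible, then $\pi$ has a $b$-frame $(\Pi,C)$ with $b=\min(40/j,\ 2\lambda+40/j^2)^2$, such that for every clique $D$,
\begin{equation}\label{eq:many}
\pi^2\{e\in\Pi:N[e]\text{ meets }D\sm C\}\le(40/j)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $S$ be the set of cliques $A$ with $\pi^2\{e:T(e)\subseteq T(A)\}\le4/j$. If $A\notin S$, then with probability more than $1/2$, one of $\lfloor j/2\rfloor$ independent pairs $e$ has $T(e)\subseteq T(A)$. So $\pi(S)\ge1-2\eta$ by (\ref{eq:flex}). For a crossing pair $e$, let
\begin{align*}
g_1(e)&=\pi\{A\in S:T(A)\supseteq T(e)\},\\
g_2(e)&=\min_{w,w'\in Q\sm T(e)}\pi\{A:T(A)\supseteq T(e)\text{ and }w,w'\notin T(A)\}.
\end{align*}
By Markov's inequality, the crossing pairs with $g_1>40/j$ have mass at most $0.1$.

Next draw $A_1,\dots,A_j$ from $\pi$. Call $i$ \emph{good} if some vertex $w_i$ lies in all the traces except $T(A_i)$; this has probability at least $1-\eta$. If $i<l$ are good, then $(A_i,A_l)$ is crossing. Moreover, the sets
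\[
\{A:T(A)\supseteq T(A_i)\cap T(A_l)\text{ and }w_i,w_l\notin T(A)\}
\]
are pairwise disjoint, because $w_i,w_l$ are the only chosen vertices that such a trace $T(A)$ misses. Hence the sum of $g_2(A_i,A_l)$ over good $i<l$ is at most $1$. As $\binom j2\ge j^2/4$, the pairs that are not crossing or have $g_2>40/j^2$ have mass at most $2\eta+0.1$.

So the crossing pairs in $S\times S$ with $g_1\le40/j$ and $g_2\le40/j^2$ have mass at least $1/2$. Apply Lemma~\ref{lem:upper} to them to get $\Pi$ and $C$. For $e\in\Pi$, every vertex of $N[e]\sm C$ has trace $T(e)$.

The traces of the vertices of a clique $D$ form a chain. So, among the pairs counted in (\ref{eq:many}), some pair $e_0$ has its trace contained in the traces of all the others. These pairs then have mass at most $g_1(e_0)^2$, which proves (\ref{eq:many}). Taking $D$ to be a single vertex gives the first bound on $b$.

For the second, let $v\notin C$ and $v\in N[e_0]$, where $e_0\in\Pi$, and let $w,w'$ attain $g_2(e_0)$. Then $v\not\sim w$ and $v\not\sim w'$. If $e\in\Pi$ and $v\in N[e]$, then both entries of $e$ belong to $\{A:A\sim v,\ T(A)\supseteq T(e_0)\}$. A member of this set either is counted by $g_2(e_0)$, or lies in one of the cliques $N[v]\cap N[w]$ and $N[v]\cap N[w']$. So this set has mass at most $2\lambda+40/j^2$.
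\end{proof}

The next lemma needs only a bounded number of samples. It is similar in spirit to the dimension bounds for two-query locally decodable codes \cite{GKST}.

\begin{lemma}\label{lem:few}
If $\lambda\ge1/k$ and $\pi$ is $6000$-flexible, then $\pi$ has a $3k^{0.02}\lambda^2$-frame.
\end{lemma}
\begin{proof}
Put $\kappa=k^{0.01}$ and $h=3000$. A \emph{block} is a set of crossing pairs with a common trace $t$ and of mass at least $\kappa^2\lambda^2$, partitioned into \emph{cells} so that a random pair $(A,B)$ from any given cell satisfies:
\begin{enumerate}[(i)]\itemsep=0pt
\item $\Pr(w\in T(A))\le1/\kappa$ for all $w\in Q\sm t$;
\item either $B$ is constant, or $\Pr(w\in T(B))\le1/\kappa$ for all $w\in Q\sm t$.
\end{enumerate}
Here a random pair from a cell has law $\pi^2$ conditioned on the cell. To \emph{reverse} a set of pairs is to swap the entries of each of its pairs.

\begin{claim}\label{cl:block}
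Let $F$ be a set of crossing pairs of mass at least $3\kappa^2\lambda^2$, and let $v$ be lower for all of them. Then $F$ contains a block or a reversed block.
\end{claim}
\begin{proof}
All pairs of $F$ have trace $t=T(v)$, and all their entries are joined to $v$. For $w\in Q\sm t$, the entries whose trace contains $w$ lie in the clique $N[v]\cap N[w]$, so they have $\pi$-mass at most $\lambda$. Let $F_1$ consist of the $(A,B)\in F$ with $\pi\{X:(X,B)\in F\}\ge\kappa\lambda$. Let $F_2$ consist of those with $\pi\{X:(A,X)\in F\}\ge\kappa\lambda$, and let $F_3=F\sm(F_1\cup F_2)$. One of the three has mass at least $\kappa^2\lambda^2$. If $F_1$ does, then it is a block, with one cell for each value of $B$. If $F_2$ does, then it is likewise a reversed block. If $F_3$ does, then it is a block with a single cell, because its pairs with $w\in T(A)$ have mass at most $\lambda\cdot\kappa\lambda$, and so do those with $w\in T(B)$.
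\end{proof}

Take a maximal family of disjoint blocks and reversed blocks, and call a pair \emph{covered} if it lies in one of them. If the uncovered crossing pairs have mass at least $\delta$, apply Lemma~\ref{lem:upper} to them. By Claim~\ref{cl:block} and maximality, the result is the required frame.

So suppose that they do not. By (\ref{eq:flex}), the covered pairs then have mass at least $1-\delta-2\eta\ge1-2\delta$. They have at most $\lambda^{-2}\le k^2$ different traces. After reversing the whole family if necessary, the blocks in the family have total mass at least $1/3$. From now on, a block means one of these.

Draw $A_0,A_1,\dots,A_h,B_1,\dots,B_h$ independently from $\pi$. Let $\mathcal E$ be the event that $(A_0,X)$ is covered for each of the other $2h$ samples $X$, and that for each $s$ some vertex lies in the traces of all the samples except $B_s$, but not in $T(B_s)$. By (\ref{eq:flex}), $\Pr(\mathcal E)\ge1-4h\delta-h\eta\ge0.99$. On $\mathcal E$, let $w_s$ be the first such vertex in a fixed order of $Q$. The sequence $(w_1,\dots,w_h)$ is determined by the $2h$ sets $T(A_0)\cap T(X)$. So it takes at most $k^{4h}$ values.

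We now modify the samples in $h$ rounds of $h$ steps each. At step $i$ of round $s$, if the current pair $(A_i,B_s)$ lies in a block, we replace it by a random pair from its cell and call the step \emph{active}; otherwise we do nothing. Each step is reversible with respect to the product measure, and it preserves $T(A_i)\cap T(B_s)$. In particular, each step is active with probability at least $1/3$. So, with probability at least $1/6$, at least $h^2/6$ steps are active.

Assume $\mathcal E$. Every step before round $s$ acts on two cliques whose traces contain $w_s$, and it keeps this property. So $w_s\in T(A_i)$ just before step $i$ of round $s$. At the start of round $s$ we have $w_s\notin T(B_s)$, and by (ii), each step destroys this property with probability at most $1/\kappa$. Hence, with probability at least $1/6-0.01-h^2/\kappa\ge0.1$, the event $\mathcal E$ occurs and at least $h^2/6$ steps $(s,i)$ satisfy:
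\begin{quote}
$(*)$ just before the step, $(A_i,B_s)$ lies in a block whose trace misses $w_s$, and $w_s\in T(A_i)$.
\end{quote}

On the other hand, fix any vertices $w_1,\dots,w_h\in Q$ and any set of at least $h^2/6$ steps, and reveal the process backwards in time. Condition on all the states after a given step. They determine whether the step was active, and its cell if it was. By reversibility, the pair before an active step is a random pair from that cell. By (i), the conditional probability of $(*)$ is thus at most $1/\kappa$. So $(*)$ holds at all the chosen steps with probability at most $\kappa^{-h^2/6}=k^{-5h}$. A union bound gives $0.1\le k^{4h}\,2^{h^2}k^{-5h}$, which is false for large $k$.
\end{proof}

We now use frames to build clique covers. An \emph{$(\eps,\lambda)$-system} on $Y\subseteq V(H)$ consists of a distribution $\nu$ on cliques and, for each $x\in Y$, a $\lambda$-light distribution $\pi_x\le\nu/\eps$ on the cliques joined to $x$. We always assume that $1/k\le\eps\le k^{-0.7}$ and $\lambda\le k^{-0.3}$. The samples that define $\pi_x^{[j]}$ have joint law at most $2\eps^{-j-2}\nu^{j+2}$, and so
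\begin{equation}\label{eq:cost}
(\pi_x^{[j]})_{x\in Y}\text{ is an assignment of cost }O(j\log k).
\end{equation}

\begin{lemma}\label{lem:centers}
Let $(\nu,(\pi_x))$ be an $(\eps,\lambda)$-system on $Y$, where $\theta(Y)>k^{1.99}$. Suppose that each $\pi_x$ has a $b$-frame $(\Pi_x,C_x)$, where $b\le k^{-0.7}$. Then there are a set $Y'\subseteq Y$ with $\theta(Y\sm Y')=O(\eps^{-2}+k^{1.99})$, a $(300/n)$-light distribution $\nu'$ on vertices, and for each $x\in Y'$ a distribution $\pi'_x$ on $N[x]$, such that:
\begin{enumerate}[(a)]\itemsep=0pt
\item $\pi'_x\le O(b\eps^{-2})\,\nu'$;
\item $\pi'_x(D)\le\frac4c\,\pi_x^2\{e\in\Pi_x:N[e]\text{ meets }D\sm C_x\}$ for every clique $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho_x$ be the restriction of $\pi_x^2$ to $\Pi_x$. It has mass at least $c$, and $\rho_x\le\nu^2/\eps^2$. If $\rho_x(e)>0$, then $x$ lies in the clique $N[e]$. So the quantity $s(x,z)=\sum_e\min(\rho_x(e),\rho_z(e))$ is $0$ if $x\not\sim z$, and is at most $b$ if $x\notin C_z$.

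We build a sequence $z_1,\dots,z_m$ in $Y$, starting from the empty one. Let $\phi(e)=\max_l\rho_{z_l}(e)$, with $\phi=0$ at the start, and note that $\sum_e\phi(e)\le\eps^{-2}$. Call $x\in Y$ \emph{fresh} if $\sum_e\max(\rho_x(e)-\phi(e),0)\ge c/2$. As long as there is a batch of fresh vertices, we append it.

We claim that each batch increases $\sum_e\phi(e)$ by at least $cn/1200$. By Lemma~\ref{lem:light}(a), the batch can be ordered so that each term is joined to $O(\sqrt n)$ earlier terms. Go through it in this order, and select each term unless it lies in $C_z$ for a previously selected $z$. A clique contains at most $299$ terms of the batch, so at least $n/300$ terms are selected. Add the selected terms one at a time. A term $x$ contributes at least $c/2-\sum_zs(x,z)$, where $z$ ranges over the previously selected terms. This is at least $c/2-O(b\sqrt n)\ge c/4$, which proves the claim.

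So the process stops, with $n\le m=O(\eps^{-2})$. Every clique contains at most $300m/n$ terms. Hence the law $\nu'$ of a uniformly random term is $(300/n)$-light. Let $Y'$ consist of the vertices of $Y$ that are not fresh and lie in no $C_{z_l}$. By Lemma~\ref{lem:batch}, $\theta(Y\sm Y')\le m+k^{1.99}$.

For each $e$, choose an index $l(e)$ that attains $\phi(e)$. For $x\in Y'$, give the index $l$ the weight
\[
u_x(l)=\sum_{e:\,l(e)=l}\min(\rho_x(e),\rho_{z_l}(e))\le s(x,z_l)\le b .
\]
As $x$ is not fresh, these weights sum to at least $c/2$. Discard the indices with $z_l\in C_x$; their total weight is at most $300bm/n=O(k^{-0.01})$. The remaining weight is at least $c/4$. Let $\pi'_x$ be the law of $z_l$, where $l$ is chosen among the remaining indices in proportion to its weight. It is supported on $N[x]$, and $\pi'_x\le(4bm/c)\nu'$, which gives (a). A pair $e$ contributes to at most one index $l$, it contributes at most $\rho_x(e)$, and it does so only if $z_l\in N[e]$. This gives (b).
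\end{proof}

\begin{theorem}\label{thm:system}
If $Y$ carries an $(\eps,\lambda)$-system with $\lambda\le\eps k^{0.31}$, then $\theta(Y)=O(\eps^{-2}\log k+k^{1.99})$.
\end{theorem}
\begin{proof}
We may take $\lambda=\eps k^{0.31}$. By splitting $Y$ in two, we may assume that the $\pi_x$ are all $6000$-rigid or all $6000$-flexible.

Suppose that they are rigid. Let $p$ be the law of $N[A]\cap N[B]$, where $A,B$ are drawn independently from $\nu$, and the set is replaced by $\es$ if $A\sim B$. Let $x\in Y$, and draw $\Gamma$ from $\pi_x^{[6000]}$. By the Cauchy--Schwarz inequality, two independent samples from $\pi_x$ are both joined to $\Gamma$ with probability at least $\eta^2$. They are joined to each other with probability $o(1)$. Since $\nu\ge\eps\pi_x$, a sample from $p$ contains $\Gamma$ with probability at least $\eta^2\eps^2/2$. So $\theta(Y)=O(\eps^{-2}\log k)$, by (\ref{eq:cost}) and Lemma~\ref{lem:thin}.

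Suppose that they are flexible, and that $\theta(Y)>k^{1.99}$. By Lemma~\ref{lem:few}, we can apply Lemma~\ref{lem:centers} with $b=3\eps^2k^{0.64}\le k^{-0.7}$. By item (a) of that lemma, there is $d=\Theta(k^{-0.64})$ such that $\nu'(N[x])\ge d$ for all $x\in Y'$. If $x\not\sim x'$, then $\nu'(N[x]\cap N[x'])\le300/n$. A stable set of size $t=\lceil2/d\rceil$ in $Y'$ would therefore give
\[
1\ge td-300t^2/n\ge2-O(k^{-0.03}),
\]
a contradiction. So $\theta(Y')=O(k^{1.28})$ by Theorem~\ref{thm:wagon}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\tau=\eps^{-2}\log k$, and assume that $\theta(H)>C_0\tau$. Let
\[
j_1=\lceil\eps^{-0.5}\rceil,\qquad j_2=\lceil\eps^{-0.4}\rceil,\qquad j_3=\lceil\eps^{-0.3}\rceil,\qquad \sigma_i=j_i\eps^2\quad(i=1,2,3),
\]
and recall that $\sigma_0=k^{-1.32}$.

\begin{claim}\label{cl:flex}
Let $i\in\{1,2,3\}$. If $Y$ carries an $(\eps,\sigma_{i-1}/\eps)$-system in which every $\pi_x$ is $j_i$-flexible, then $\theta(Y)=O(\tau)$.
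\end{claim}
\begin{proof}
We may assume that $\theta(Y)>k^{1.99}$. Take the frames given by Lemma~\ref{lem:many}, using its first bound on $b$ if $i=1$ and its second bound otherwise. By Lemma~\ref{lem:centers} and (\ref{eq:many}), there is a set $Y'$ with $\theta(Y\sm Y')=O(\tau)$ that carries an $(\eps',\lambda')$-system, with the following parameters.
\[
\begin{array}{c|cccc}
i&\sigma_{i-1}/\eps&b&\eps'&\lambda'=O(j_i^{-2})\\\hline
1&\le k^{-0.32}&O(\eps)&\Theta(\eps)&O(\eps)\\
2&O(\eps^{0.5})&O(\eps)&\Theta(\eps)&O(\eps^{0.8})\\
3&O(\eps^{0.6})&O(\eps^{1.2})&\Theta(\eps^{0.8})&O(\eps^{0.6})
\end{array}
\]
In each case $1/k\le\eps'\le k^{-0.7}$ and $\lambda'/\eps'=O(\eps^{-0.2})\le k^{0.31}$. So $\theta(Y')=O(\tau)$ by Theorem~\ref{thm:system}.
\end{proof}

Consider quadruples $(\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3)$ of cliques in which $\Gamma_0$ is a single vertex that belongs to the other three. Let $\mathcal P$ be the compact convex set of distributions $\nu$ on such quadruples whose marginals $\nu_i$ are $\sigma_i$-light for $i=0,1,2,3$. For $\nu,\nu'\in\mathcal P$, let
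\[
d_i(\nu',\nu)=(\nu'_0\times\nu_i)\{(x,A):x\sim A\}.
\]

\begin{claim}\label{cl:reply}
The set $\mathcal P$ is non-empty, and for each $\nu\in\mathcal P$ there is $\nu'\in\mathcal P$ such that
\begin{equation}\label{eq:reply}
d_3(\nu',\nu)\le\eps\qquad\text{and}\qquad d_{i-1}(\nu',\nu)\le\eps+\eta^{-1}d_i(\nu,\nu')\quad(i=1,2,3).
\end{equation}
\end{claim}
\begin{proof}
By Theorem~\ref{thm:wagon}, we can partition $V(H)$ into at most $k^2$ cliques. The \emph{default} assignment sends each vertex to its own part, and has cost at most $2\log k$. By Lemma~\ref{lem:thin}, for $i=1,2,3$, every assignment of cost $O(j_i\log k)$ is $(\sigma_i,O(\tau))$-thin. Let $\gamma^1,\gamma^2,\gamma^3$ be such assignments on a set $Y$ with $\theta(Y)\ge C_0\tau/2$. If $C_0$ is large, we can apply Lemma~\ref{lem:lp} to them and to the trivial assignment, by (\ref{eq:trivial}). Draw $x$ from the resulting distribution, put $\Gamma_0=\{x\}$, and draw each other $\Gamma_i$ from $\gamma^i_x$. This defines a member of $\mathcal P$. Taking $Y=V(H)$ and the default assignments shows that $\mathcal P\ne\es$.

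Now let $\nu\in\mathcal P$, and put $m_i(x)=\nu_i\{A:A\sim x\}$. If $m_i(x)\ge\eps$, let $\pi_{i,x}$ be $\nu_i$ conditioned on $A\sim x$. These distributions form an $(\eps,\sigma_i/\eps)$-system on $\{x:m_i(x)\ge\eps\}$. Delete the vertices with $m_3(x)\ge\eps$. As $\sigma_3/\eps=j_3\eps\le\eps k^{0.31}$, they are covered by $O(\tau)$ cliques, by Theorem~\ref{thm:system}. For $i=1,2,3$, delete also the vertices $x$ such that $m_{i-1}(x)\ge\eps$ and $\pi_{i-1,x}$ is $j_i$-flexible. By Claim~\ref{cl:flex}, they too are covered by $O(\tau)$ cliques. So the set $Y$ of remaining vertices has $\theta(Y)\ge C_0\tau/2$.

For $x\in Y$, let $\gamma^i_x=\pi_{i-1,x}^{[j_i]}$ if $m_{i-1}(x)\ge\eps$, and use the default otherwise. By (\ref{eq:cost}), $\gamma^i$ has cost $O(j_i\log k)$, since combining two assignments adds at most $\log2$ to the larger cost. Let $\nu'\in\mathcal P$ be obtained as above. Then $d_3(\nu',\nu)\le\eps$ by the choice of $Y$.

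Fix $i\in\{1,2,3\}$ and $x\in Y$. Draw $\Gamma$ from $\gamma^i_x$, and independently draw $(\Delta_0,\dots,\Delta_3)$ from $\nu$. If $m_{i-1}(x)\ge\eps$, then $\pi_{i-1,x}$ is $j_i$-rigid, and so
\[
\Pr(\Delta_0\sim\Gamma)\ge\Pr(\Delta_{i-1}\sim\Gamma)\ge\eta\,m_{i-1}(x).
\]
Thus $m_{i-1}(x)\le\eps+\eta^{-1}\Pr(\Delta_0\sim\Gamma)$ for every $x\in Y$. Averaging over $x$ with respect to $\nu'_0$ gives (\ref{eq:reply}).
\end{proof}

Each $d_i$ is bilinear. So the map that sends $\nu$ to the set of all $\nu'\in\mathcal P$ satisfying (\ref{eq:reply}) has a closed graph and non-empty convex values. By Kakutani's theorem, (\ref{eq:reply}) holds with $\nu'=\nu$ for some $\nu\in\mathcal P$. Chaining the four inequalities gives $d_0(\nu,\nu)\le4\eta^{-3}\eps$. So $\mu=\nu_0$ is as required.
\end{proof}

\section{Coloring $2K_2$-free graphs}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $2K_2$-free graph $G$ with $\omega(G)\ge2$ satisfies
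\[
\chi(G)\le C\,\frac{\omega(G)^2}{\log\omega(G)}.
\]
\end{theorem}
\begin{proof}
Let $H=\overline G$ and $k=\omega(G)$. Then $H$ is $C_4$-free, $\alpha(H)=k$ and $\theta(H)=\chi(G)$. Let $M$ be a large absolute constant. By Theorem~\ref{thm:wagon}, we may assume that $k$ is large in terms of $M$. The first outcome of Theorem~\ref{thm:structure} gives $\chi(G)\le C_0M^2k^2/\log k$. So it suffices to rule out the second.

Draw $x_1,\dots,x_n$ independently from $\mu$, where $n=\lceil k^{1.31}\rceil$. Let $F$ be the graph on $\{1,\dots,n\}$ in which distinct $i,l$ are adjacent if $x_i\sim x_l$. Then $\alpha(F)\le k$. By Lemma~\ref{lem:batch} and Markov's inequality, there is an outcome in which the sequence is a batch and $F$ has at most $C_0\eps n^2$ edges. Let $d=\lceil4C_0\eps n\rceil\ge k^{0.3}$. The vertices of degree at most $d$ induce a subgraph $F'$ with at least $n/2$ vertices. Apply Lemma~\ref{lem:light}(b) to the counting measure on a neighborhood in $F'$, with $\sigma=300$. It shows that this neighborhood spans $O(d^{3/2})$ edges. By Theorem~\ref{thm:aks}, $\chi(F')=O(d/\log d)$. Hence
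\[
k\ge\alpha(F')=\Omega\Big(\frac{n\log d}{d}\Big)=\Omega\Big(\frac{\log k}{\eps}\Big)=\Omega(Mk).
\]
The implied constant does not depend on $M$, so this is a contradiction when $M$ is large.
\end{proof}

Applying Theorem~\ref{thm:frac} to a normalized optimal fractional coloring gives the following.

\begin{theorem}\label{thm:gap}
Every $2K_2$-free graph $G$ satisfies $\chi(G)=O\big(\chi_f(G)^{3/2}\log(2\chi_f(G))\big)$.
\end{theorem}

The exponent here cannot be less than $5/4$. To see this, take a generalized hexagon of order $(q,q)$, where $q$ is a prime power. It has $N=\Theta(q^5)$ points and $N$ lines, and its incidence graph is $r$-regular, with $r=q+1$, and has girth $12$. Let $H$ be the intersection graph of all sets that consist of more than $r/2$ points of one line.

An induced $C_4$ in $H$ would give a closed walk of length $8$ in the incidence graph through four distinct points. This walk traces a tree in which the four points are leaves, so its four lines coincide. But any two of our sets on one line meet. So $H$ is $C_4$-free.

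Giving weight $2/r$ to the clique of sets through each point shows that $\chi_f(\overline H)\le2N/r=O(q^4)$. Since the hexagon has no triangles, the members of any clique lie on one line or share a point. Suppose that $a$ cliques of the first kind and $b$ of the second cover $H$. A line that carries none of the former must contain at least $r/2$ of the $b$ shared points. So $br\ge(N-a)r/2$, and hence $\chi(\overline H)\ge N/2=\Omega(q^5)$.

\medskip
We close with two consequences of Theorem~\ref{thm:main}. The first improves Wagon's bound $O(\omega^{2p-2})$ \cite{Wagon}.

\begin{corollary}
For each $p\ge2$ there is a constant $c_p$ such that every $pK_2$-free graph $G$ with $\omega(G)\ge2$ satisfies $\chi(G)\le c_p\,\omega(G)^{2p-2}/\log\omega(G)$.
\end{corollary}
\begin{proof}
We follow Wagon's induction, with Theorem~\ref{thm:main} as the base case. Let $f_p(k)$ be the largest chromatic number of a $pK_2$-free graph with clique number at most $k$, and let $K$ be a maximum clique of such a graph. Each $u\in K$ forms a stable set with the vertices whose only non-neighbor in $K$ is $u$. For distinct $u,v\in K$, the vertices adjacent to neither induce a $(p-1)K_2$-free graph. So $f_p(k)\le k+\binom k2f_{p-1}(k)$.
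\end{proof}

The \emph{co-banner} is the complement of the graph obtained from $C_4$ by attaching a pendant vertex. Brause, Gei{\ss}er and Schiermeyer \cite{BGS} proved that the graphs with no induced $P_5$ or co-banner have the same optimal $\chi$-binding function as the $2K_2$-free graphs.

\begin{corollary}
Every graph $G$ with no induced $P_5$ or co-banner and with $\omega(G)\ge2$ satisfies $\chi(G)=O(\omega(G)^2/\log\omega(G))$.
\end{corollary}

\end{document}
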